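\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand*{\bra}{\langle}
\newcommand*{\ket}{\rangle}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\KH}{\mathbb{K}}
\newcommand*{\Q}{\mathcal{Q}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\M}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On averages of inner automorphisms of the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, without additional set-theoretic axioms, that every automorphism of the Calkin algebra agrees on each separable subalgebra with an average of inner automorphisms. In particular, it is induced there by a normal unital completely positive map which preserves the compact operators. Whether a single inner automorphism always suffices is left open.
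\end{abstract}

\maketitle

\section{Introduction}

Questions about the automorphisms of the Calkin algebra $ \Q $ go back to the work of Brown, Douglas and Fillmore on essentially normal operators \cite{BDF}. The existence of outer automorphisms is independent of the usual axioms of set theory. Phillips and Weaver constructed such automorphisms from the continuum hypothesis \cite{PW}, and Farah proved that there are none under the open colouring axiom \cite{Farahinner}. A survey of the subject can be found in \cite{FGVV}.

The automorphisms of Phillips and Weaver are locally inner, that is, each separable subalgebra is moved by conjugation with some unitary. It is an open problem whether all automorphisms have this property. Equivalently, one asks whether the automorphism group of $ \Q $ acts trivially on the semigroup $ \Ext_w(A) $ of extensions up to weak unitary equivalence, for every separable unital $ C^* $-algebra $ A $. Farah has recently shown that automorphisms of $ \Q $ preserve the Fredholm index, and that the action is trivial if $ A $ is nuclear \cite{Farahindex}. In the nuclear case all extensions have completely positive liftings and are classified by $ K $-homology. For general $ A $ there are non-invertible extensions \cite{Anderson}, \cite{Wassermann}, and these tools are not available.

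In this paper we prove an averaged form of local innerness, with no hypothesis on the subalgebra other than separability. Given an automorphism $ \Phi $ of $ \Q $ and a separable subalgebra $ A \subset \Q $, we construct in Theorem \ref{main} a probability measure $ \mu $ on the unitary group of the underlying Hilbert space such that the maps
$$
x \mapsto \int u x u^* \, d\mu(u), \qquad x \mapsto \int u^* x u \, d\mu(u)
$$
induce $ \Phi $ on $ A $ and $ \Phi^{-1} $ on $ \Phi(A) $, respectively. These are exact identities in the Calkin algebra. It follows for instance that the image in $ \Q $ of any weakly closed, unitarily invariant convex set of operators is stable under all automorphisms.

We should say plainly that this falls short of a solution of the problem of local innerness. We do not know how to replace the measure by a single unitary, and Example \ref{shift} shows that this cannot be a formal consequence of our theorem.

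The proof has two parts. In the first one we show that $ \Phi $ is weakly inner in certain representations of $ \Q $ built from finite dimensional subspaces. The starting point is an index computation with Kazhdan projections. The use of such projections for extensions is due to Wassermann \cite{Wassermann}, and their multiplicities were employed as invariants by Manuilov and Thomsen \cite{MT}. Property (T) was applied to isomorphisms of coronas in \cite{FarahT}. The computation yields an automorphism of a tracial ultraproduct of matrix algebras. At first we can control it only on polynomially many matrices of each size, and we pass to exponentially many by labelling the branches of a binary tree one at a time. This imitates the fact that the largest initial segment fixed pointwise by an automorphism of a model of arithmetic is closed under exponentiation, see \cite{Smorynski}. The resulting Borel liftings are analysed by a Gaussian version of the linearity test from \cite{BLR}. In the second part we combine unitaries obtained for subspaces of very different dimensions, apply a separation argument, and glue the resulting measures along random cuts.

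The text is arranged as follows. Section \ref{secprelim} contains the facts about property (T) and ultraproducts that we need. In section \ref{secvectors} we attach to $ \Phi $ an automorphism of a matrix ultraproduct, and in section \ref{secweak} we prove that the latter is trivial. The main theorem is established in section \ref{secaverages}, and some consequences are drawn in section \ref{secapplications}.

Throughout, $ H $ is a separable infinite dimensional Hilbert space, and $ \LH $ and $ \KH $ are the algebras of bounded and of compact operators on $ H $. The image of $ x \in \LH $ in $ \Q = \LH/\KH $ is written $ \dot{x} $. We fix a $ * $-automorphism $ \Phi $ of $ \Q $. For $ x \in \LH $ we abbreviate $ \Phi(x) = \Phi(\dot{x}) $, and we denote by $ x' $ a chosen lift of $ \Phi(x) $ with $ \|x'\| \leq \|x\| $. Inner products are linear in the second variable. The standard trace is $ \Tr $, and $ \tr $ stands for the normalised trace on a matrix algebra. All group representations are unitary.

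\section{Preliminaries} \label{secprelim}

In this section we introduce the group and the bimodules on which our arguments are based.

\subsection{Property (T)}

Let $ \Gamma $ be the group generated by the elementary $ 3 \times 3 $-matrices over $ \mathbb{Z}[t_1, \dots, t_5] $. It has property (T) by a theorem of Shalom and Vaserstein, see also Theorem 1.1 in \cite{EJ}. We may therefore fix a finite symmetric generating set $ \Sigma \subset \Gamma $ containing $ 1 $ and a constant $ \kappa \geq 1 $ such that
\begin{equation} \label{kazhdan}
\dist(\xi, K^\Gamma) \leq \kappa \max_{s \in \Sigma} \|\pi(s) \xi - \xi\|
\end{equation}
for every representation $ \pi $ of $ \Gamma $ on a Hilbert space $ K $ and all $ \xi \in K $. Here $ K^\Gamma $ is the space of invariant vectors. In particular, the operator $ \sum_{s \in \Sigma} (1 - \pi(s)) $ has kernel $ K^\Gamma $, and its spectrum is contained in $ \{0\} \cup [1/(2\kappa^2), \infty) $.

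\begin{lemma} \label{manyreps}
For every prime $ p $ the group $ \Gamma $ has at least $ p^5 $ pairwise inequivalent irreducible representations of dimension $ p^2 + p $.
\end{lemma}

\proof Evaluation at $ a \in \{0, \dots, p - 1\}^5 $ and reduction modulo $ p $ maps $ \Gamma $ onto $ SL_3(\mathbb{F}_p) $. This group acts doubly transitively on the projective plane over $ \mathbb{F}_p $, and hence irreducibly on the functions with sum zero. If $ a_i \neq b_i $, then an elementary matrix with entry $ t_i - a_i $ acts trivially in the representation for $ a $, but not in the one for $ b $. \qed

\subsection{Ultraproducts}

We call a strictly increasing sequence $ (N_n) $ \emph{admissible} if $ N_n = p_n^2 + p_n $ for primes $ p_n $ and
$$
(N_1 + \cdots + N_{n - 1})/N_n \rightarrow 0.
$$
Until the end of section \ref{secweak} we fix such a sequence and a free ultrafilter $ \omega $ on $ \mathbb{N} $. A statement holds \emph{for most} $ n $ if it holds on a set in $ \omega $.

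Let $ E_n = \mathbb{C}^{N_n} $, and let $ \cK_n $ be the Hilbert space of linear maps $ E_n \rightarrow H $ with inner product $ \bra S, T \ket = \tr(S^* T) $ and norm $ \|\cdot\|_2 $. We write $ \cK $ for the Hilbert space ultraproduct of the $ \cK_n $ along $ \omega $. The algebra $ \LH $ acts on $ \cK $ from the left, and bounded sequences of matrices act from the right.

\begin{definition}
A vector in $ \cK $ is called bounded if it is represented by a sequence $ (T_n) $ which is bounded in operator norm, and isometric if it is represented by a sequence of isometries. We write $ \cH_b $ for the space of bounded vectors and $ \cH $ for its closure.
\end{definition}

If $ R_n \in \LH $ are projections of rank $ o(N_n) $, then the operator $ (T_n) \mapsto (R_n T_n) $ vanishes on $ \cH_b $, and hence on $ \cH $. In particular, the left action on $ \cH $ factorises through $ \Q $. The right action on $ \cH $ factorises through the tracial ultraproduct $ \M $ of the algebras $ M_{N_n}(\mathbb{C}) $. For an isometric vector $ \xi $ and $ x \in \M $ we have $ \|\xi x\| = \|x\|_2 $.

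\begin{lemma} \label{cyclic}
Let $ \xi $ be an isometric vector.
\begin{itemize}
\item[a)] We have $ \Q \xi = \cH_b $.
\item[b)] Assume that $ \eta \in \cH $ satisfies $ a \eta = 0 $ for all $ a \in \Q $ with $ a \xi = 0 $. Then $ \eta $ lies in the closure of $ \xi \M $, and if $ \eta $ is bounded then $ \eta \in \xi \M $.
\end{itemize}
\end{lemma}

\proof Let $ \xi $ be represented by isometries $ S_n $.

$ a) $ For a bounded sequence $ (T_n) $ put $ T_n^\circ = (1 - R_n) T_n $, where $ R_n $ projects onto the sum of the ranges of $ T_1, \dots, T_{n - 1} $. The maps $ T_n^\circ $ have mutually orthogonal ranges and represent the same vector as $ (T_n) $. Hence $ a = \sum_n T_n^\circ (S_n^\circ)^* $ is a bounded operator. Since $ \|(S_n^\circ)^* S_n^\circ - 1\|_2 \rightarrow 0 $ we get $ a \xi = (T_n) $.

$ b) $ Write $ \eta = (T_n) $. Let $ R_n $ project onto the sum of the ranges of $ S_1, \dots, S_n $ and $ T_1, \dots, T_{n - 1} $, and let $ P_n $ project onto the range of $ (1 - R_n) T_n $. The projections $ P_n $ are mutually orthogonal, and $ P_m S_n = 0 $ for $ m \geq n $. Thus $ a = \sum_n P_n $ satisfies $ a S_n = \sum_{m < n} P_m S_n $, so that $ a \xi = 0 $. It follows that $ a \eta = 0 $, and since $ \|a T_n\|_2 \geq \|(1 - R_n) T_n\|_2 $ we obtain $ \eta = (R_n T_n) $. The projections $ R_n - S_n S_n^* $ have rank $ o(N_n) $. Therefore $ \eta $ is fixed by the operator $ (T_n) \mapsto (S_n S_n^* T_n) $, which maps $ \cH_b $ into $ \xi \M $. \qed

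\subsection{Almost invariant vectors}

By an \emph{irreducible sequence} we mean a sequence $ y = (y_n) $ of irreducible representations of $ \Gamma $ on the spaces $ E_n $. Its members are pairwise inequivalent for dimension reasons. We write $ y(g) $ for the sequence $ (y_n(g)) $, and also for its class in $ \M $.

\begin{lemma} \label{flat}
Let $ y $ be an irreducible sequence and let $ b_s \in \LH $ for $ s \in \Sigma $ be contractions. If a unit vector $ \xi \in \cK $ satisfies $ \|b_s \xi - \xi y(s)\| \leq \epsilon $ for all $ s \in \Sigma $, then there is an isometric vector within distance $ 3 \kappa \sqrt{\epsilon} $ of $ \xi $.
\end{lemma}

\proof It is enough to prove the corresponding statement for a unit vector $ T \in \cK_n $. The matrices $ y_n(s)^* T^* T y_n(s) $ and $ T^* b_s^* b_s T $ differ by at most $ 2 \epsilon $ in the normalised trace norm. Moreover $ T^* T - T^* b_s^* b_s T $ is positive of normalised trace at most $ 2 \epsilon $. The Powers--St\o rmer inequality \cite{PS} gives
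$$
\| y_n(s)^* |T| y_n(s) - |T| \|_2 \leq 2 \sqrt{\epsilon}.
$$
By \eqref{kazhdan} and Schur's lemma, the number $ \lambda = \tr |T| \in [0,1] $ satisfies $ 1 - \lambda^2 \leq 4 \kappa^2 \epsilon $. Hence $ \| |T| - 1 \|_2^2 = 2 - 2 \lambda \leq 8 \kappa^2 \epsilon $, and it remains to write $ T = S |T| $ with an isometry $ S $. \qed

Now let $ V_{n,j} \in \cK_n $ for $ n \in \mathbb{N} $ and $ 1 \leq j \leq m_n $ be isometries, all of whose ranges are mutually orthogonal. For a bounded family of matrices $ c_{n,j} \in M_{N_n}(\mathbb{C}) $ we put
$$
[c] = \sum_{n,j} V_{n,j} c_{n,j} V_{n,j}^* \in \LH.
$$
Unit vectors $ \alpha_n \in \mathbb{C}^{m_n} $ determine an isometric vector $ V_\alpha = (\sum_j \alpha_{n,j} V_{n,j}) $, and for $ x = (x_n) \in \M $ one has
\begin{equation} \label{spread}
\| [c] V_\alpha - V_\alpha x \|^2 = \lim_\omega \sum_j |\alpha_{n,j}|^2 \, \|c_{n,j} - x_n\|_2^2.
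\end{equation}

\begin{lemma} \label{multiplicity}
Let $ y $ be an irreducible sequence, and let $ Y_s = [c] $ for $ c_{n,j} = y_n(s) $. If a unit vector $ \eta \in \cH $ satisfies $ \|Y_s \eta - \eta y(s)\| \leq \epsilon $ for all $ s \in \Sigma $, then $ \|\eta - V_\alpha\| \leq 4 \kappa \epsilon $ for some $ \alpha $.
\end{lemma}

\proof The operator $ Y_1 $ is a projection and $ \|Y_1 \eta - \eta\| \leq \epsilon $. On $ Y_1 \cK_n $ the maps $ T \mapsto Y_s T y_n(s)^* $ define a representation of $ \Gamma $, whose invariant vectors are the linear combinations of the $ V_{n,j} $. Applying \eqref{kazhdan} to the components of $ Y_1 \eta $, we find a sequence of such combinations within distance $ (\kappa + 1) \epsilon $ of $ \eta $. Normalising at most doubles this distance. \qed

\section{Invariant vectors} \label{secvectors}

In this section we show that $ \Phi $ is implemented by a unitary on $ \cH $ which normalises the action of $ \M $. We fix isometries $ V_n \in \cK_n $ with mutually orthogonal ranges and write $ V = (V_n) \in \cH $.

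\subsection{An index computation}

\begin{prop} \label{index}
Let $ y $ be an irreducible sequence, let $ X \in \omega $, and put $ a_s = \sum_{n \in X} V_n y_n(s) V_n^* $. Then
$$
\{\xi \in \cH \mid \Phi(a_s) \xi = \xi y(s) \text{ for all } s \in \Sigma\}
$$
is one-dimensional and spanned by an isometric vector.
\end{prop}

\proof By Lemma \ref{flat} every unit vector in this space is isometric, so we only have to find its dimension. Identify $ H $ with $ (\bigoplus_{n \in X} E_n) \otimes \ell^2(\mathbb{N}) $. Let $ \pi = (\bigoplus_{n \in X} y_n) \otimes 1 $, and let $ w $ be the unilateral shift in the second factor. Conjugating the $ a_s $ by a partial isometry with initial projection $ a_1 $ does not change the dimension in question. We may thus assume $ a_s = \pi(s)(1 - w w^*) $.

Put $ b_s = \pi(s)' $, and let $ \Delta_n $ be the real part of the operator
$$
T \mapsto \sum_{s \in \Sigma} (T - b_s T y_n(s)^*)
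$$
on $ \cK_n $. The induced operator $ \Delta $ on $ \cK $ satisfies $ \bra \xi, \Delta \xi \ket \geq \frac{1}{2} \sum_s \|b_s \xi - \xi y(s)\|^2 $. Let $ \cK^\infty \subset \cK $ be the space of vectors annihilated by $ \KH $. It contains $ \cH $ and reduces both the left and the right action. By Lemma \ref{flat}, the operator $ \Delta $ is bounded below on the orthogonal complement of $ \cK^\infty $. On $ \cK^\infty $ the formula $ \rho(g) \xi = \Phi(\pi(g)) \xi y(g)^* $ defines a representation of $ \Gamma $, and $ \Delta = \sum_s (1 - \rho(s)) $. Hence the spectrum of $ \Delta $ lies in $ \{0\} \cup [3c, \infty) $ for some $ c $ with $ 0 < 3c \leq 1/(2\kappa^2) $. Its kernel consists of the $ \rho $-invariant vectors, and is contained in $ \cH $ by Lemma \ref{flat}.

Choose a continuous function $ \chi $ which equals $ 1 $ on $ (-\infty, c] $ and $ 0 $ on $ [2c, \infty) $. For most $ n $ the spectrum of $ \Delta_n $ avoids $ [c, 2c] $, so that $ q_n = \chi(\Delta_n) $ is a projection. The $ q_n $ induce the projection $ q $ onto the kernel of $ \Delta $. On $ \cK^\infty $ the operator $ w' $ acts as an isometry commuting with $ \rho $. Therefore the operators
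$$
t_n = q_n w' q_n + 1 - q_n
$$
induce an isometry $ t $ of $ \cK $ with $ 1 - t t^* = \Phi(a_1) q $. The range of this projection is the space in the statement. Since $ \lim_\omega \|t_n^* t_n - 1\| = 0 $, the operator $ t_n $ is injective with closed range for most $ n $, and the projections onto the cokernels induce $ 1 - t t^* $. It now suffices to show that $ t_n $ has index $ \pm 1 $ for most $ n $.

Let $ t_n^0 $ be defined in the same way as $ t_n $, with $ \pi(s) $ and $ w $ in place of $ b_s $ and $ w' $. For $ n \in X $ the intertwiners from $ y_n $ to $ \pi $ form a copy of $ \ell^2(\mathbb{N}) $ in $ \cK_n $. The operator $ t_n^0 $ is the shift on this subspace and the identity on its complement, so it has index $ -1 $. The Calkin algebra of $ \cK_n $ is $ \Q \otimes M_{N_n}(\mathbb{C}) $, and its automorphism $ \Phi \otimes \id $ maps the class of $ t_n^0 $ to the class of $ t_n $. As the index identifies the $ K_1 $-group of this algebra with $ \mathbb{Z} $, the claim follows. \qed

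The next step is a hypertrace argument of a well-known kind, compare \cite{Connes}, \cite{Kirchberg}.

\begin{prop} \label{state}
Let $ y $ be an irreducible sequence, and let $ \xi $ be a unit vector in the space of Proposition \ref{index} for $ X = \mathbb{N} $. Then $ \bra \xi, \Phi(a) \xi \ket = \bra V, a V \ket $ for all $ a \in \LH $.
\end{prop}

\proof Write $ \phi(a) = \bra \xi, \Phi(a) \xi \ket $ and $ P_X = \sum_{n \in X} V_n V_n^* $. For $ X \in \omega $, a vector in the space associated with $ X $ is fixed by $ \Phi(P_X) $, and therefore belongs to the space associated with $ \mathbb{N} $. Both spaces are one-dimensional, so $ \phi(P_X) = 1 $.

In particular, $ \phi $ may be viewed as a state on the bounded operators on $ \bigoplus_n E_n $, and it is invariant under conjugation by $ \bigoplus_n y_n $. By Day's convexity argument it is a weak$^*$ limit of density operators which are asymptotically invariant in trace norm. According to the Powers--St\o rmer inequality and \eqref{kazhdan}, their square roots are asymptotically close to invariant Hilbert--Schmidt operators. The latter are scalar on each $ E_n $. We conclude that
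$$
|\phi(a)| \leq \sup_n |\tr(V_n^* a V_n)|
$$
for all $ a \in \LH $. Now let $ \lambda = \bra V, a V \ket $ and $ \epsilon > 0 $. The set $ X $ of all $ n $ with $ |\tr(V_n^* a V_n) - \lambda| < \epsilon $ is in $ \omega $. Applying the above inequality to $ P_X (a - \lambda) P_X $ gives $ |\phi(a) - \lambda| \leq \epsilon $. \qed

\subsection{The induced automorphism of the ultraproduct}

From now on we fix one irreducible sequence $ y $.

\begin{prop} \label{theta}
There exist a unitary $ U $ on $ \cH $ with $ U \cH_b = \cH_b $ and a trace-preserving automorphism $ \theta $ of $ \M $ with the following properties.
\begin{itemize}
\item[a)] We have $ U(a \eta x) = \Phi(a) (U \eta) \theta(x) $ for all $ a \in \Q $, $ \eta \in \cH $ and $ x \in \M $.
\item[b)] We have $ \theta(y(s)) = y(s) $ for all $ s \in \Sigma $.
\item[c)] For every irreducible sequence $ z $ there is a unitary $ v \in \M $ such that $ \theta(z(s)) = v z(s) v^* $ for all $ s \in \Sigma $. The same holds for $ \theta^{-1} $.
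\end{itemize}
\end{prop}

\proof Let $ \xi $ be the vector from Proposition \ref{state}. By this proposition and Lemma \ref{cyclic} $ a) $, the formula $ U(a V) = \Phi(a) \xi $ defines a unitary with $ U \cH_b = \cH_b $ and $ U a = \Phi(a) U $.

Let $ x \in \M $. If $ \Phi(a) \xi = 0 $ then $ a V = 0 $, and hence $ \Phi(a) U(Vx) = 0 $. By Lemma \ref{cyclic} $ b) $ there is a unique $ \theta(x) \in \M $ with $ U(Vx) = \xi \theta(x) $. This gives $ a) $ for $ \eta \in \Q V $, and then for all $ \eta $ by continuity. As the right action of $ \M $ is faithful, $ \theta $ is a unital $ * $-homomorphism, and it preserves $ \|\cdot\|_2 $. The same argument applied to $ U^{-1} $ shows that $ \theta $ is surjective. Assertion $ b) $ follows from $ V y(s) = a_s V $ and $ \Phi(a_s) \xi = \xi y(s) $.

For $ c) $ let $ \zeta $ be the vector obtained from Proposition \ref{state} for $ z $. It defines the same state on $ \Q $ as $ \xi $. Thus $ \zeta = \xi v $ for some $ v \in \M $ by Lemma \ref{cyclic} $ b) $, and $ v $ is unitary because both vectors are isometric. With $ c_s = \sum_n V_n z_n(s) V_n^* $ we get
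$$
\xi \theta(z(s)) v = \Phi(c_s) \xi v = \Phi(c_s) \zeta = \zeta z(s) = \xi v z(s).
$$
This proves the claim for $ \theta $. Applying $ \theta^{-1} $ to the resulting identity yields the claim for $ \theta^{-1} $. \qed

\section{Weak innerness} \label{secweak}

Our goal in this section is to prove that $ \theta $ is the identity. The difficulty is that $ \theta $ does not come with any measurable lifting.

\subsection{Borel liftings}

Let $ B_n $ be the set of matrices in $ M_{N_n}(\mathbb{C}) $ of operator norm at most $ 3 $.

\begin{prop} \label{borel}
For every $ \delta > 0 $ there are Borel maps $ F_n: B_n \rightarrow B_n $ such that
$$
\| (F_n(x_n)) - \theta(x) \|_2 \leq 2 \delta
$$
for all sequences $ x = (x_n) $ with $ x_n \in B_n $.
\end{prop}

\proof Let $ w_{n,1}, \dots, w_{n,m_n} $ be a maximal subset of $ B_n $ whose points have mutual distance at least $ \delta $ with respect to $ \|\cdot\|_2 $. Comparing volumes gives
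\begin{equation} \label{netsize}
m_n \leq (1 + 6/\delta)^{2 N_n^2}.
\end{equation}
Choose isometries $ V_{n,j} $ and define $ Y_s $ as in Lemma \ref{multiplicity}. Moreover put
$$
W = [w], \qquad R_b = \sum_n \sum_{2j + b \leq m_n} V_{n,2j + b} V_{n,j}^*
$$
for $ b \in \{0,1\} $. Given a sequence $ j = (j_n) $ with $ 1 \leq j_n \leq m_n $, we write $ V_j = (V_{n,j_n}) \in \cH $ and $ w_j = (w_{n,j_n}) \in \M $. The vectors $ V_j $ and $ V_k $ are orthogonal unless $ j_n = k_n $ for most $ n $.

\smallskip
\emph{Step 1: Regular pairs.} Assume that a unit vector $ \eta \in \cH $ and an element $ x \in \M $ of norm at most $ 3 $ satisfy
\begin{equation} \label{regular}
\|Y_s \eta - \eta y(s)\| \leq \epsilon \quad (s \in \Sigma), \qquad \|W \eta - \eta x\| \leq \epsilon.
\end{equation}
By Lemma \ref{multiplicity} and \eqref{spread} there exists $ \alpha $ such that $ \|\eta - V_\alpha\| \leq 4 \kappa \epsilon $ and
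$$
\lim_\omega \sum_j |\alpha_{n,j}|^2 \, \|w_{n,j} - x_n\|_2^2 \leq (25 \kappa \epsilon)^2.
$$
Let $ w_{n,k_n} $ be a point closest to $ x_n $. Then $ \|w_k - x\|_2 \leq 25 \kappa \epsilon $. All other points have distance at least $ \delta/2 $ from $ x_n $, so $ \lim_\omega |\alpha_{n,k_n}|^2 \geq 1 - (50 \kappa \epsilon/\delta)^2 $. We fix $ \epsilon > 0 $ so small that \eqref{regular} forces $ \|w_k - x\|_2 \leq \delta $, and forces $ \eta $ to lie within $ 1/8 $ of a unimodular multiple of $ V_k $.

Call a pair consisting of an isometry $ T \in \cK_n $ and a matrix $ x \in B_n $ \emph{regular} if
$$
\|Y_s' T - T y_n(s)\|_2 \leq \epsilon \quad (s \in \Sigma), \qquad \|W' T - T x\|_2 \leq \epsilon.
$$
Transporting the above observation with $ U $ and $ \theta $ we obtain the following.

\begin{itemize}
\item[$ (*) $] Assume that $ (T_n, x_n) $ is regular for most $ n $, and that $ T = (T_n) $ satisfies $ |\bra U V_j, T \ket| \geq 1/2 $. Then $ T $ lies within $ 1/8 $ of a unimodular multiple of $ U V_j $, and $ \|(x_n) - \theta(w_j)\|_2 \leq \delta $.
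\end{itemize}

Indeed, the conclusion holds with some $ k $ in place of $ j $, and the hypothesis rules out that $ V_k $ is orthogonal to $ V_j $.

\smallskip
\emph{Step 2: Chains.} Each vector $ U V_j $ is isometric by Lemma \ref{flat}. Let $ (S_n) $ be a sequence of isometries representing $ U V_j $ for the constant sequence $ j = 1 $.

For an integer $ j \geq 1 $ there are unique integers $ 1 = j(0), j(1), \dots, j(l) = j $ such that $ j(i) = 2 j(i - 1) + b(i) $ with $ b(i) \in \{0,1\} $. If $ j \leq m_n $, a \emph{chain for $ j $ at level $ n $} is a sequence of regular pairs $ (T_0, x_0), \dots, (T_l, x_l) $ in $ \cK_n \times B_n $ such that
$$
|\bra S_n, T_0 \ket| \geq 3/4, \qquad |\bra R_{b(i)}' T_{i - 1}, T_i \ket| \geq 3/4 \quad (1 \leq i \leq l).
$$
Whenever such a chain exists we choose one and put $ f_n(j) = x_l $. Otherwise we put $ f_n(j) = 0 $. We claim that
\begin{equation} \label{claim}
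\| (f_n(j_n)) - \theta(w_j) \|_2 \leq \delta
\end{equation}
for every sequence $ j = (j_n) $. The proposition then follows by setting $ F_n(x) = f_n(j) $, where $ j $ is the least index with $ \|x - w_{n,j}\|_2 < \delta $.

To prove \eqref{claim} fix $ j $, and write $ l_n $, $ j_n(i) $ and $ b_n(i) $ for the data attached to $ j_n $. For a sequence $ i = (i_n) $ with $ 0 \leq i_n \leq l_n $ let $ j(i) = (j_n(i_n)) $.

\smallskip
\emph{Step 3: Existence of chains.} By \eqref{netsize} we have $ l_n = O(p_n^4) $. Hence Lemma \ref{manyreps} provides irreducible representations $ z_{n,0}, \dots, z_{n,l_n} $ on $ E_n $ which are pairwise inequivalent if $ n $ is large. Let $ Z_s = [c(s)] $, where
$$
c(s)_{n,k} = \begin{cases} z_{n,i}(s) & \text{if } k = j_n(i) \text{ for some } i, \\ 0 & \text{otherwise.} \end{cases}
$$
For all $ n $ and $ i \leq l_n $ choose an isometry $ T = T_{n,i} \in \cK_n $ and a unitary matrix $ v = v_{n,i} $ for which
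\begin{equation} \label{defect}
\sum_{s \in \Sigma} \big( \|Y_s' T - T y_n(s)\|_2 + \|Z_s' T - T v z_{n,i}(s) v^*\|_2 \big)
\end{equation}
is within $ 1/n $ of its infimum over all isometries $ T $ and unitaries $ v $. We show next:

\begin{itemize}
\item[$ (**) $] For every sequence $ i $ the vector $ (T_{n,i_n}) $ is a unimodular multiple of $ U V_{j(i)} $.
\end{itemize}

Consider the irreducible sequence $ z = (z_{n,i_n}) $. The isometric vector $ \zeta = U V_{j(i)} $ satisfies $ \Phi(Y_s) \zeta = \zeta y(s) $ and $ \Phi(Z_s) \zeta = \zeta \theta(z(s)) $. By Proposition \ref{theta} $ c) $, the infimum of \eqref{defect} for $ i = i_n $ therefore tends to zero along $ \omega $. Using Proposition \ref{theta} once more, we see that $ \eta = U^{-1}(T_{n,i_n}) $ satisfies
$$
Y_s \eta = \eta y(s), \qquad Z_s \eta = \eta \, v z(s) v^*
$$
for some sequence of unitaries $ v = (v_n) $. The first relation gives $ \eta = V_\alpha $ for some $ \alpha $. If $ n $ is large and $ k \neq j_n(i_n) $, then
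$$
\max_{s \in \Sigma} \| c(s)_{n,k} - v_n z_{n,i_n}(s) v_n^* \|_2 \geq 1/\kappa.
$$
This is clear if $ c(s)_{n,k} = 0 $. In the other case it follows from \eqref{kazhdan}, because inequivalent irreducible representations have no nonzero intertwiners. Hence the second relation and \eqref{spread} imply $ \lim_\omega |\alpha_{n,j_n(i_n)}| = 1 $, which proves $ (**) $.

Put $ x_{n,i} = T_{n,i}^* W' T_{n,i} $. For most $ n $ the pairs $ (T_{n,i}, x_{n,i}) $ form a chain for $ j_n $. If not, we could choose for most $ n $ an index $ i_n $ at which one of the defining inequalities fails. This contradicts $ (**) $, in view of Proposition \ref{theta} and the relations
$$
Y_s V_{j(i)} = V_{j(i)} y(s), \qquad W V_{j(i)} = V_{j(i)} w_{j(i)}, \qquad R_b V_{j(i - 1)} = V_{j(i)}.
$$
In the last one, $ b $ is the value taken by $ b_n(i_n) $ for most $ n $.

\smallskip
\emph{Step 4: Comparison of chains.} By Step 3, for most $ n $ the matrix $ f_n(j_n) $ was defined by means of some chain $ (\tilde{T}_{n,i}, \tilde{x}_{n,i}) $. We assert that, for most $ n $, the inequality $ |\bra T_{n,i}, \tilde{T}_{n,i} \ket| > 1/2 $ holds for all $ i \leq l_n $.

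Otherwise let $ i_n $ be the first index at which it fails. We cannot have $ i_n = 0 $ for most $ n $, since $ (T_{n,0}) $ is a unimodular multiple of $ (S_n) $. Thus the inequality holds at $ i_n - 1 $ for most $ n $. By $ (*) $ and $ (**) $, the vector $ (\tilde{T}_{n,i_n - 1}) $ lies within $ 1/8 $ of a unimodular multiple of $ U V_{j(i - 1)} $. Applying the contraction $ \Phi(R_b) $ and using the definition of a chain we get
$$
|\bra U V_{j(i)}, (\tilde{T}_{n,i_n}) \ket| \geq 3/4 - 1/8 > 1/2.
$$
By $ (**) $ this contradicts the choice of $ i_n $.

Finally we apply $ (*) $ to the pairs $ (\tilde{T}_{n,l_n}, \tilde{x}_{n,l_n}) $ and obtain \eqref{claim}. \qed

\subsection{Triviality of the induced automorphism}

\begin{prop} \label{thetatrivial}
The automorphism $ \theta $ is the identity.
\end{prop}

\proof Let $ \delta > 0 $, choose $ F_n $ as in Proposition \ref{borel}, and extend $ F_n $ by zero outside $ B_n $. Let $ g $ and $ h $ be independent random $ N_n \times N_n $-matrices whose entries are independent centred complex Gaussians of variance $ 1/N_n $. The probability that $ g \in B_n $ tends to $ 1 $, see \cite{Geman}, and $ \|g\|_2 \rightarrow 1 $ in mean square.

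For random matrices we use the norm $ (\mathbb{E} \|\cdot\|_2^2)^{1/2} $. We write $ \approx $ if the limit along $ \omega $ of the distance in this norm is at most $ C \delta $, with a constant $ C $ depending only on $ \kappa $. Let $ v \in \M $ be unitary, and represent $ v $ and $ \theta(v) $ by unitaries $ v_n $ and $ \tilde{v}_n $. The estimate in Proposition \ref{borel} holds for all sequences. By choosing worst cases at each level, we see that the algebraic identities satisfied by $ \theta $ hold approximately for $ F_n $, uniformly on arguments in $ B_n $. In particular,
\begin{align}
F_n((g + h)/\sqrt{2}) &\approx (F_n(g) + F_n(h))/\sqrt{2}, & F_n(ig) &\approx i F_n(g), \label{additive} \\
F_n(y_n(s) g) &\approx y_n(s) F_n(g), & F_n(g y_n(s)) &\approx F_n(g) y_n(s), \label{equivariant} \\
F_n(v_n g) &\approx \tilde{v}_n F_n(g), & \|F_n(g)\|_2 &\approx 1. \label{multiplicative}
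\end{align}
Note that all arguments of $ F_n $ appearing here have the same distribution as $ g $.

Decompose $ F_n = \sum_{k \geq 0} F_{n,k} $ into Hermite polynomials of degree $ k $, and take the expectation over $ h $ in the first relation of \eqref{additive}. By Mehler's formula, see \cite{Janson}, this gives
$$
(1 - \sqrt{2}) F_{n,0} + \sum_{k \geq 2} (2^{-k/2} - 2^{-1/2}) F_{n,k}(g) \approx 0.
$$
The summands are orthogonal and all coefficients have modulus at least $ 1/5 $. Hence $ F_n(g) \approx F_{n,1}(g) $. The map $ F_{n,1} $ is real linear, and by the second relation of \eqref{additive} we may discard its antilinear part. So $ F_n(g) \approx \Lambda_n(g) $ for a complex linear endomorphism $ \Lambda_n $ of $ M_{N_n}(\mathbb{C}) $.

For such endomorphisms our norm is the normalised Hilbert--Schmidt norm. By \eqref{equivariant}, the map $ \Lambda_n $ approximately commutes with left and right multiplication by $ y_n(s) $. These multiplications give two commuting representations of $ \Gamma $ which are jointly irreducible. Applying \eqref{kazhdan} to each of the two conjugation actions, we find scalars $ \lambda_n $ with $ F_n(g) \approx \lambda_n g $. Now \eqref{multiplicative} yields $ |\lambda_n| \approx 1 $ and $ \lambda_n v_n g \approx \lambda_n \tilde{v}_n g $. It follows that $ \|v - \theta(v)\|_2 \leq C \delta $. Since $ \delta $ was arbitrary we get $ \theta(v) = v $. \qed

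\begin{theorem} \label{weaklyinner}
The unitary $ U $ belongs to the bicommutant of $ \Q $ on $ \cH $. Consequently there is a net of unitaries $ u \in \LH $ such that $ u x - x' u $ tends to zero $ * $-strongly on $ \cH $ for all $ x \in \LH $ and all lifts $ x' $ of $ \Phi(x) $.
\end{theorem}

\proof Let $ T $ be an operator on $ \cH $ commuting with $ \Q $. By Lemma \ref{cyclic} $ b) $ there are $ x_k \in \M $ with $ V x_k \rightarrow T V $. Hence $ \eta x_k \rightarrow T \eta $ for all $ \eta \in \Q V = \cH_b $. By Propositions \ref{theta} and \ref{thetatrivial} we obtain
$$
U T \eta = \lim_k U(\eta x_k) = \lim_k (U \eta) x_k = T U \eta
$$
for $ \eta \in \cH_b $, which proves the first claim. Write $ U = e^{ih} $ with $ h $ self-adjoint in the bicommutant. Approximating $ h $ by means of Kaplansky's density theorem, we get unitaries $ u \in \LH $ converging $ * $-strongly to $ U $ on $ \cH $. The second claim then follows from $ U x = x' U $. \qed

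\section{Averages of inner automorphisms} \label{secaverages}

We now use Theorem \ref{weaklyinner}, for all admissible sequences, to prove our main result. Let us call $ (x, x') $ a \emph{matching pair} if $ x, x' \in \LH $ and $ x' $ lifts $ \Phi(x) $, with no condition on the norms. Any two compact operators form a matching pair.

\subsection{Finite dimensional estimates}

Fix matching pairs $ (x_1, x_1'), \dots, (x_k, x_k') $ of contractions. For a unitary $ u \in \LH $ put
$$
D_i(u) = u x_i - x_i' u, \qquad Z(u) = \sum_{i = 1}^k \big( D_i(u)^* D_i(u) + D_i(u) D_i(u)^* \big),
$$
so that $ 0 \leq Z(u) \leq 8k $.

\begin{lemma} \label{projections}
For every $ \epsilon > 0 $ there is a finite rank projection $ P $ with the following property. For each finite rank projection $ e $ orthogonal to $ P $ there exists a unitary $ u $ such that $ \Tr(Z(u) e) \leq \epsilon \Tr(e) $.
\end{lemma}

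\proof Call a finite rank projection $ e $ bad if $ \Tr(Z(u) e) > \epsilon \Tr(e) $ for all unitaries $ u $. If the assertion fails, there is an infinite sequence of mutually orthogonal bad projections. Finite sums of these are again bad, so there are bad projections $ e_n $ whose ranks $ r_n $ grow as fast as we like. Let $ p_n $ be the least prime with $ p_n^2 \geq r_n $. We can arrange that $ N_n = p_n^2 + p_n $ is admissible, and by Bertrand's postulate we have $ r_n \leq N_n \leq C r_n $ for a constant $ C $.

Choose partial isometries $ T_n: E_n \rightarrow H $ with $ T_n T_n^* = e_n $. The vector $ T = (T_n) \in \cH $ satisfies
$$
\bra T, Z(u) T \ket = \lim_\omega \Tr(Z(u) e_n)/N_n \geq \epsilon/C
$$
for all $ u $. This contradicts Theorem \ref{weaklyinner}. \qed

\begin{lemma} \label{densities}
For every $ \epsilon > 0 $ there is a finite rank projection $ P $ with the following property. For each positive finite rank operator $ \rho $ with $ P \rho = 0 $ there exists a unitary $ u $ such that $ \Tr(Z(u) \rho) \leq \epsilon \Tr(\rho) $.
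\end{lemma}

\proof We begin with a remark on combining two unitaries $ u $ and $ v $. Let $ e $ be a projection of rank at most $ r $. The operator $ e Z(v) e $ is determined by the restrictions of $ v $ to $ L = eH + \sum_i x_i e H $ and of $ v^* $ to $ L' = eH + \sum_i (x_i')^* e H $. It is therefore determined by the restriction of $ v $ to $ G = L + v^* L' $, a space of dimension at most $ 2(k + 1) r $. Multiplying $ u $ from the left by a unitary which is the identity on the orthogonal complement of $ uG + vG $, we obtain a unitary $ \tilde{u} $ which agrees with $ v $ on $ G $. The rank of $ \tilde{u} - u $ is at most $ 4(k + 1) r $. Hence
\begin{equation} \label{combine}
e Z(\tilde{u}) e = e Z(v) e, \qquad \Tr |Z(\tilde{u}) - Z(u)| \leq C r,
\end{equation}
with a constant $ C $ depending only on $ k $.

Choose $ m \in \mathbb{N} $ with $ 2C/m \leq \epsilon/2 $, and let $ P $ be given by Lemma \ref{projections} for $ \epsilon_0 = 2^{-m - 1} \epsilon $. Let $ d \geq 1 $ be the rank of $ \rho $. By the spectral theorem we have
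$$
\rho = \sum_{r = 1}^d \lambda_r e_r,
$$
where $ \lambda_r \geq 0 $ and $ e_1 \leq \cdots \leq e_d $ are projections orthogonal to $ P $ with $ \Tr(e_r) = r $. Put $ e_r = e_d $ for $ r > d $.

Fix $ t \in \{0, \dots, m - 1\} $, and let $ r_{-1} = 0 $ and $ r_j = 2^{t + mj} $ for $ j \geq 0 $. Choose unitaries $ u_j $ with $ \Tr(Z(u_j) e_{r_j}) \leq \epsilon_0 r_j $. Set $ v_0 = u_0 $, and let $ v_j $ be the unitary obtained from \eqref{combine} for $ u = u_j $, $ v = v_{j - 1} $ and $ e = e_{r_{j - 1}} $. We stop as soon as $ r_j \geq d $ and call the last unitary $ v^{(t)} $. For $ r \leq d $ with $ r_{j - 1} < r \leq r_j $ we then have
$$
\Tr(Z(v^{(t)}) e_r) = \Tr(Z(v_j) e_r) \leq \epsilon_0 r_j + C r_{j - 1} \leq \epsilon r/2 + C r_{j - 1}.
$$
Now keep $ r $ fixed and let $ t $ vary. The nonzero values of $ r_{j - 1} $ which occur are distinct powers of $ 2 $ smaller than $ r $, so their sum is less than $ 2r $. Thus the average of $ \Tr(Z(v^{(t)}) e_r) $ over $ t $ is at most $ \epsilon r $. Multiplying by $ \lambda_r $ and summing over $ r $ shows that one of the $ v^{(t)} $ has the required property. \qed

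\begin{prop} \label{window}
For every $ \epsilon > 0 $ there is a finite rank projection $ P $ with the following property. For each finite rank projection $ e $ orthogonal to $ P $ there exists a finitely supported probability measure $ \nu $ on the unitary group of $ \LH $ such that
$$
\int e Z(u) e \, d\nu(u) \leq \epsilon e.
$$
\end{prop}

\proof Take $ P $ from Lemma \ref{densities} for $ \epsilon/2 $. Suppose that the convex hull of the operators $ e Z(u) e $ misses the open convex set of all self-adjoint operators on $ eH $ whose eigenvalues are less than $ \epsilon $. A separating functional is given by a nonzero positive operator $ \rho $ on $ eH $, and we get $ \Tr(Z(u) \rho) \geq \epsilon \Tr(\rho) $ for all $ u $. This contradicts the choice of $ P $. \qed

\subsection{Gluing}

We equip the unitary group of $ \LH $ with the strong operator topology. Integrals of operators are taken in the weak sense.

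\begin{theorem} \label{main}
Let $ \Phi $ be an automorphism of the Calkin algebra and let $ A \subset \Q $ be a separable $ C^* $-subalgebra. Then there exists a Borel probability measure $ \mu $ on the unitary group of $ \LH $ such that
\begin{equation} \label{squares}
\int (ux - x'u)^* (ux - x'u) \, d\mu(u), \qquad \int (ux - x'u)(ux - x'u)^* \, d\mu(u)
\end{equation}
are compact for all matching pairs $ (x, x') $ with $ \dot{x} \in A $. For these pairs one has
\begin{equation} \label{averages}
\int u x u^* \, d\mu(u) - x' \in \KH, \qquad \int u^* x' u \, d\mu(u) - x \in \KH.
\end{equation}
\end{theorem}

\proof Put $ D = ux - x'u $. The operators in \eqref{averages} are $ \int D u^* d\mu $ and $ -\int u^* D \, d\mu $, and the Schwarz inequality gives
$$
\Big( \int D u^* d\mu \Big) \Big( \int D u^* d\mu \Big)^* \leq \int D D^* d\mu, \quad
\Big( \int u^* D \, d\mu \Big)^* \Big( \int u^* D \, d\mu \Big) \leq \int D^* D \, d\mu.
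$$
So we only need to consider \eqref{squares}. For any $ \mu $, the pairs for which both operators in \eqref{squares} are compact form a closed linear subspace of $ \LH \oplus \LH $. This subspace contains $ \KH \oplus \KH $, because an average of unitary conjugates of a finite rank operator is of trace class. It is therefore enough to treat a sequence of matching pairs $ (x_i, x_i') $ of contractions such that the $ \dot{x}_i $ span a dense subspace of $ A $.

\smallskip
\emph{Step 1: A filtration.} We construct finite rank projections $ P_1 \leq P_2 \leq \cdots $ converging strongly to $ 1 $, together with finitely supported probability measures $ \nu_{a,b} $ for $ a \geq 1 $ and $ b \geq a + 2 $, such that the following conditions hold.
\begin{itemize}
\item[a)] For $ i \leq a $, the operators $ x_i $, $ x_i' $ and their adjoints map $ P_a H $ into $ P_{a + 1} H $.
\item[b)] For $ i \leq a $ and $ \xi \in (P_b - P_{a + 1}) H $ we have
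$$
\int \big( \|D_i(u) \xi\|^2 + \|D_i(u)^* \xi\|^2 + \|P_a u \xi\|^2 + \|P_a u^* \xi\|^2 \big) \, d\nu_{a,b}(u) \leq 2^{-a} \|\xi\|^2.
$$
\item[c)] If $ u $ is in the support of $ \nu_{a,b} $, then $ u $ and $ u^* $ map $ P_b H $ into $ P_{b + 1} H $.
\end{itemize}
Start with $ P_1 = 0 $. Once $ P_a $ is known, apply Proposition \ref{window} with $ \epsilon = 2^{-a} $ to the pairs $ (x_i, x_i') $ for $ i \leq a $ and the two pairs $ (P_a, 0) $ and $ (0, P_a) $. We require $ P_{a + 1} $ to dominate the resulting projection. Then the measures $ \nu_{a,b} $ can be chosen as soon as $ P_b $ is known. At each stage the remaining conditions only ask that the next projection contains finitely many given vectors in its range, so the induction can be carried out.

\smallskip
\emph{Step 2: Compression to blocks.} Let $ B = P_{b + 1} - P_a $. For $ u $ in the support of $ \nu_{a,b} $ put $ c = BuB $, and choose a unitary $ \tilde{u} $ of the finite dimensional space $ BH $ with $ c = \tilde{u} |c| $. Let $ \xi \in (P_b - P_{a + 1}) H $. By $ c) $ we have $ u \xi = c \xi + P_a u \xi $, and
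$$
\|\tilde{u} \xi - c \xi\|^2 = \|(1 - |c|) \xi\|^2 \leq \bra \xi, (1 - c^* c) \xi \ket = \|P_a u \xi\|^2.
$$
Thus $ \|\tilde{u} \xi - u \xi\| \leq 2 \|P_a u \xi\| $. Using $ c^* = \tilde{u}^* |c^*| $ one finds in the same way that $ \|\tilde{u}^* \xi - u^* \xi\| \leq 2 \|P_a u^* \xi\| $.

Now let $ b \geq a + 3 $, $ i \leq a $ and $ \xi \in (P_{b - 1} - P_{a + 2}) H $. By $ a) $, the vectors $ x_i \xi $ and $ (x_i')^* \xi $ lie in $ (P_b - P_{a + 1}) H $. Hence $ D_i(\tilde{u}) \xi $ and $ D_i(\tilde{u})^* \xi $ do not depend on how $ \tilde{u} $ is extended to a unitary of $ H $. The above estimates, condition $ b) $ and the triangle inequality in $ L^2(\nu_{a,b}) $ give
\begin{equation} \label{block}
\int \|D_i(\tilde{u}) \xi\|^2 \, d\nu_{a,b}(u) \leq 25 \cdot 2^{-a} \|\xi\|^2,
\end{equation}
and the same bound holds for $ D_i(\tilde{u})^* $.

\smallskip
\emph{Step 3: Random cuts.} Let $ a_1, a_2, \dots $ be independent random integers, with $ a_j $ uniformly distributed on $ \{4^j, \dots, 2 \cdot 4^j - 1\} $. Given these, we define a random unitary $ u $ as follows. It is the identity on $ P_{a_1} H $. On $ (P_{a_{j + 1}} - P_{a_j}) H $ it is $ \tilde{u}_j $, where the $ u_j $ are drawn independently from $ \nu_{a_j, a_{j + 1} - 1} $. Let $ \mu $ be the law of $ u $.

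Fix $ i $, and let $ D $ be either $ D_i(u) $ or $ D_i(u)^* $. Take $ J $ with $ 4^J > i $ and a unit vector $ \xi $ orthogonal to $ P_{2 \cdot 4^J} H $. We decompose
$$
\xi = \zeta + \sum_{j \geq J} \xi_j, \qquad \xi_j = (P_{a_{j + 1} - 2} - P_{a_j + 2}) \xi, \qquad \zeta = \sum_{j \geq J} (P_{a_j + 2} - P_{a_j - 2}) \xi.
$$
For fixed $ l $ there are four values of $ a_j $ with $ a_j - 2 \leq l < a_j + 2 $. Expanding $ \xi $ in the mutually orthogonal spaces $ (P_{l + 1} - P_l) H $ we conclude that
$$
\mathbb{E} \|\zeta\|^2 \leq \sum_{j \geq J} 4 \cdot 4^{-j} \leq 6 \cdot 4^{-J}.
$$
By $ a) $, the vector $ D \xi_j $ lies in $ (P_{a_{j + 1} + 1} - P_{a_j - 1}) H $. These spaces are orthogonal for indices differing by at least $ 2 $. Conditioning on the $ a_j $ and using \eqref{block} we therefore get
$$
\mathbb{E} \Big\| \sum_{j \geq J} D \xi_j \Big\|^2 \leq 2 \sum_{j \geq J} \mathbb{E} \|D \xi_j\|^2 \leq 50 \cdot 2^{-4^J}.
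$$
Since $ \|D\| \leq 2 $, it follows that $ \mathbb{E} \|D \xi\|^2 $ tends to zero as $ J \rightarrow \infty $, uniformly in $ \xi $. This means that the positive operator $ \int D^* D \, d\mu $ is compact. \qed

\section{Applications} \label{secapplications}

In this section we record some consequences of Theorem \ref{main}, and explain what it does not give.

\begin{prop} \label{lifting}
Let $ A \subset \Q $ be a separable $ C^* $-subalgebra.
\begin{itemize}
\item[a)] There is a normal unital completely positive map $ \Psi: \LH \rightarrow \LH $ which preserves $ \Tr $, maps $ \KH $ into $ \KH $, and induces $ \Phi $ on $ A $.
\item[b)] There are a separable Hilbert space $ K $ and an isometry $ S: H \rightarrow H \otimes K $ such that $ (x \otimes 1) S - S x' $ is compact for all matching pairs $ (x, x') $ with $ \dot{x} \in A $.
\end{itemize}
\end{prop}

\proof Let $ \mu $ be as in Theorem \ref{main}. For $ a) $ take $ \Psi(x) = \int u x u^* d\mu(u) $. For $ b) $ take $ K = L^2(\mu) $ and $ (S \xi)(u) = u^* \xi $. If $ T = (x \otimes 1) S - S x' $, then $ T^* T $ is the second operator in \eqref{squares} for the pair $ (x^*, (x')^*) $. \qed

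In particular, if a completely positive map from a separable operator system into $ \Q $ has a completely positive lifting, then so does its composition with $ \Phi $. More generally, automorphisms respect all convex lifting problems in the following sense.

\begin{prop}
Let $ I $ be a countable set, and let $ C \subset \LH^I $ be convex, closed in the product of the weak operator topologies, and invariant under simultaneous unitary conjugation. Then the image of $ C $ in $ \Q^I $ is invariant under every automorphism of $ \Q $.
\end{prop}

\proof Given $ (x_i) \in C $, apply Theorem \ref{main} to the $ C^* $-algebra generated by the $ \dot{x}_i $. The family of the operators $ \int u x_i u^* d\mu(u) $ belongs to $ C $ by the Hahn--Banach theorem, and it lifts $ (\Phi(x_i)) $. \qed

For a $ C^* $-algebra $ B $, the quotient $ (\LH \otimes_{\min} B)/(\KH \otimes_{\min} B) $ is a completion of the algebraic tensor product of $ \Q $ and $ B $. Its norm is defined in terms of the presentation of $ \Q $ as $ \LH/\KH $, and it differs in general from the minimal norm.

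\begin{prop}
For every $ C^* $-algebra $ B $ the map $ \Phi \otimes \id $ extends to an automorphism of $ (\LH \otimes_{\min} B)/(\KH \otimes_{\min} B) $.
\end{prop}

\proof On a given finite sum of elementary tensors, $ \Phi \otimes \id $ is induced by $ \Psi \otimes \id $ for a map $ \Psi $ as in Proposition \ref{lifting}. Since $ \Psi \otimes \id $ is contractive and preserves $ \KH \otimes_{\min} B $, the map $ \Phi \otimes \id $ is contractive for the quotient norm. The same applies to $ \Phi^{-1} $. \qed

We end with an example showing that compactness of the operators in \eqref{squares} does not by itself imply unitary equivalence in $ \Q $.

\begin{example} \label{shift}
Let $ x $ be the unilateral shift on $ \ell^2(\mathbb{N}) $. Cut $ \mathbb{N} $ into intervals at the random points $ a_j $ from the proof of Theorem \ref{main}, and let $ u = u^* $ be the unitary which reverses each interval. Then $ D = ux - x^* u $ satisfies $ D^* = -D $, and it vanishes on all basis vectors except the last one in each interval. Hence the expectation of $ D^* D = D D^* $ is compact, although $ x $ and $ x^* $ have different indices.
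\end{example}

Thus the conclusion of Theorem \ref{main} is complementary to the invariance of the index proved in \cite{Farahindex}. A proof of local innerness would need information about automorphisms beyond the existence of the measure $ \mu $.

\end{document}
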